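\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\oM}{\overline M}
\newcommand{\RG}{\mathbf R\Gamma}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
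\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\udeg}{udeg}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Optimal splitting and the unmixed degree]{On the optimal splitting of local cohomology and the comparison of unmixed and homological degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated module over a Noetherian local ring. Cuong and Quy proved that the lower local cohomology of $M/xM$ splits when the parameter element $x$ lies in the cube of Schenzel's ideal $\fb(M)$. We show that the square is enough and that the first power is not. The splitting also holds for every $p$-standard parameter element. We deduce that every $p$-standard system of parameters computes the Cohen-Macaulay deviated sequence of $M$, and we give a formula for this sequence in which no parameters occur. As an application we settle the question of Cuong and Quy whether the unmixed degree is at most the homological degree. This is true in dimension at most three. In each dimension at least four, neither degree is bounded by a function of the other.
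\end{abstract}
\maketitle

\section{Introduction}
In this paper $(R,\fm)$ is an arbitrary Noetherian local ring and $M$ is a finitely generated $R$-module of dimension $d>0$. We write $U_M(0)$ for the {\it unmixed component} of $M$, that is, its largest submodule of dimension less than $d$, and we put $\oM=M/U_M(0)$.

Two classical ideals measure how far $M$ is from being Cohen-Macaulay. They are
$$\fa(M)=\fa_0(M)\cdots\fa_{d-1}(M)\quad\text{and}\quad
\fb(M)=\bigcap_{\underline y,\ i\le d}\Ann\frac{(y_1,\ldots,y_{i-1})M:y_i}{(y_1,\ldots,y_{i-1})M},$$
where $\fa_i(M)=\Ann H^i_\fm(M)$ and $\underline y$ runs through the systems of parameters of $M$. By Schenzel \cite[Satz 2.4.5]{Sch82} one has $\fa(M)\subseteq\fb(M)\subseteq\fa_i(M)$ for $i<d$. Given a system of parameters $x_1,\ldots,x_d$, put $M_j=M/(x_{j+1},\ldots,x_d)M$. The system is {\it $p$-standard} \cite{C95} if $x_j\in\fa(M_j)$ for all $j$. It is a {\it $C$-system of parameters} (see \cite{CQ}) if $x_j\in\fb(M_j)^3$ for all $j$. Both kinds exist when $R$ is a quotient of a Cohen-Macaulay local ring.

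A parameter element $x\in\fb(M)$ gives an exact sequence $0\to\oM\xrightarrow{x}M\to M/xM\to0$. For a proper ideal $I$ and $i<d-\dim R/I-1$, one asks whether the induced sequence
\begin{equation}\label{ses}
0\to H^i_I(M)\to H^i_I(M/xM)\to H^{i+1}_I(\oM)\to0
\end{equation}
is split exact. Splittings of this type were obtained in \cite{CQ11} under finiteness conditions on local cohomology, and in \cite[Theorem 2.7]{CC17} for fifth and higher powers of an annihilating element. Over a quotient of a Cohen-Macaulay local ring, N.T. Cuong and Quy \cite[Theorems 1.1 and 3.4]{CQ} proved that \eqref{ses} is exact for $x\in\fb(M)^2$ and splits for $x\in\fb(M)^3$. Our first main result lowers both exponents to their optimal values, and shows that no power is needed for $\fa(M)$.

\begin{theorem}\label{T1}
Let $I$ be a proper ideal of $R$, let $x$ be a parameter element of $M$, and let $i<d-\dim R/I-1$.
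\begin{enumerate}[\rm(i)]
\item If $x\in\fb(M)$, then \eqref{ses} is exact.
\item If $x\in\fa(M)+\fb(M)^2$, then \eqref{ses} splits, so that
$$H^i_I(M/xM)\cong H^i_I(M)\oplus H^{i+1}_I(M/U_M(0)).$$
\end{enumerate}
In every dimension $d\ge2$ there is an example, with $I=\fm$ and $i=0$, in which this isomorphism fails for a parameter element $x\in\fb(M)$.
\end{theorem}

From their splitting theorem, Cuong and Quy derived that the modules $U_{n-1}(M)=U_{M_n}(0)$, $1\le n\le d$, are the same for all $C$-systems of parameters \cite[Theorem 1.2]{CQ}. These modules form the {\it Cohen-Macaulay deviated sequence} of $M$. D.T. Cuong and Nam \cite{CN15,CN20} studied such invariant subquotients for the systems $x_1^{n_1},\ldots,x_d^{n_d}$, where $x_1,\ldots,x_d$ is almost $p$-standard and the exponents are at least two. These results do not cover a $p$-standard system itself, and they define the invariant modules through a choice of parameters.

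We identify the modules directly. In Section 3 we attach to $M$ a complex $T(M)$ which carries its lower local cohomology. Two functors act on such complexes. The functor $A$ is a truncation defined by the dimensions of supports, and the functor $B$ deletes $H^0$ and shifts by one (Definition \ref{DefAB}). Our second main result applies to all $p$-standard systems and all $C$-systems.

\begin{theorem}\label{T2}
Let $x_1,\ldots,x_d$ be a system of parameters of $M$ with $x_j\in\fa(M_j)+\fb(M_j)^2$ for all $j$. Then for $1\le n\le d$ we have
$$U_{M/(x_{n+1},\ldots,x_d)M}(0)\cong\bigoplus_{w}H^0(wT(M)),$$
where $w$ runs through the $2^{d-n}$ words of length $d-n$ in $A$ and $B$.
\end{theorem}

Here too $\fb(M_j)^2$ cannot be replaced by $\fb(M_j)$.

For an $\fm$-primary ideal $I$, the {\it unmixed degree} $\udeg(I,M)$ is the sum of the multiplicities of $M$ and of those $U_i(M)$ that have dimension $i$. It is an extended degree \cite[Theorem 1.3]{CQ}, as is the {\it homological degree} $\hdeg(I,M)$ of Vasconcelos \cite{V98}. Cuong and Quy showed that $\udeg(I,M)\le\hdeg(I,M)$ if $d\le2$, or if $M$ is generalized or sequentially Cohen-Macaulay. They asked whether this always holds \cite[Question 1]{CQ}. The formula of Theorem \ref{T2} leads to the following answer.

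\begin{theorem}\label{T3}
\begin{enumerate}[\rm(i)]
\item Let $R$ be a quotient of a Gorenstein local ring and $I$ an $\fm$-primary ideal. If $\dim R/\fa(M)\le2$, then $\udeg(I,M)\le\hdeg(I,M)$. This applies if $d\le3$, and if $M$ is equidimensional and satisfies Serre's condition $(S_{d-3})$.
\item For each $d\ge4$ there are reduced complete local rings $R_m$ and $R'_m$, $m\ge1$, of dimension $d$, whose degrees with respect to the maximal ideals are
\begin{align*}
\udeg R_m&=e+d+m-2,&\hdeg R_m&=e+d,\\
\udeg R'_m&=e'+d,&\hdeg R'_m&=e'+d+m+1,
\end{align*}
with $e$ and $e'$ independent of $m$. Each of these rings $R$ has $\dim R/\fa(R)=3$. For $d\ge5$ they are domains satisfying $(S_{d-4})$.
\end{enumerate}
\end{theorem}

The simplest of our counterexamples is a four-dimensional module with homological degree $5$ and unmixed degree $m+3$ (Example \ref{Exsmall}).

Section 2 sets up the truncation by dimension of supports. Theorem \ref{T1} is proved in Section 3 (Theorem \ref{split} and Example \ref{Exsharp}), and Theorem \ref{T2} in Section 4 (Theorem \ref{formula}). Section 5 compares the two degrees, and Theorem \ref{T3} is the union of Theorems \ref{positive} and \ref{negative}.

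\section{Preliminaries}
If $y$ is a parameter element of $M$, then $0:_My\subseteq U_M(0)$. Equality holds when $y\in\Ann U_M(0)$, and such a $y$ exists by prime avoidance. Hence, as in \cite[Section 2]{CQ},
\begin{equation}\label{bU}
\fb(M)=\bigcap\Ann U_{M/(y_1,\ldots,y_i)M}(0),
\end{equation}
where $y_1,\ldots,y_i$ runs through the parts of systems of parameters with $0\le i<d$. For $a\in\Ann U_M(0)$ let $\mu_a:\oM\to M$ be the map induced by multiplication by $a$. It depends $R$-linearly on $a$, and it is injective if $a$ is a parameter element.

We work in the derived category of complexes of $R$-modules with bounded cohomology. The cohomology modules need not be finitely generated. The dimension of a module is that of its support, with $\dim0=-\infty$, and $\Supp X=\bigcup_j\Supp H^j(X)$. The usual truncations are denoted by $\tau^{\le j}$ and $\tau^{\ge j}$. We call $X$ {\it nonnegative} if $H^j(X)=0$ for $j<0$.

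If $R$ has a normalized dualizing complex $D$ and $X$ has finitely generated cohomology, we put $X^\dagger=\mathbf R\Hom(X,D)$ and $K^i(X)=H^{-i}(X^\dagger)$. Then $X^{\dagger\dagger}\cong X$, and local duality \cite[Chapter V]{H66} gives, for each prime $\fp$,
\begin{equation}\label{LD}
H^j_{\fp R_\fp}(X_\fp)\cong\Hom_{R_\fp}\big(K^{j+\dim R/\fp}(X)_\fp,E(R/\fp)\big).
\end{equation}
The following standard consequence holds over any $R$.

\begin{lemma}\label{locann}
Let $\fp$ be a prime ideal and $s=\dim R/\fp$. Then $\fa_i(M)$ annihilates $H^{i-s}_{\fp R_\fp}(M_\fp)$.
\end{lemma}
\begin{proof}
Take a minimal prime $P$ of $\fp\widehat R$ with $\dim\widehat R/P=s$. The map $R_\fp\to\widehat R_P$ is faithfully flat with zero-dimensional closed fibre. So $H^{i-s}_{\fp R_\fp}(M_\fp)$ embeds in $H^{i-s}_{P\widehat R_P}(\widehat M_P)$. By \eqref{LD} the latter is dual to $K^i(\widehat M)_P$, and $K^i(\widehat M)$ is the Matlis dual of $H^i_\fm(M)$.
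\end{proof}

\begin{definition}
Let $\cP_{\le n}$ be the class of complexes $W$ with $\dim H^j(W)+j\le n$ for all $j$. Let $\cP_{>n}$ be the class of complexes $Y$ with $\Hom(W,Y)=0$ for all $W\in\cP_{\le n}$.
\end{definition}

Both classes are closed under extensions. We have $\cP_{\le n}[1]=\cP_{\le n-1}\subseteq\cP_{\le n}$ and $\cP_{>n}[1]=\cP_{>n-1}\supseteq\cP_{>n}$. Membership in $\cP_{>n}$ can be tested on the complexes $W=N[-l]$, where $N$ is a module with $\dim N+l\le n$.

\begin{lemma}\label{vanish}
If $Y\in\cP_{>n}$ and $I$ is a proper ideal, then $H^j_I(Y)=0$ for $j\le n-\dim R/I$.
\end{lemma}
\begin{proof}
If $j$ is least with $H^j_I(Y)\ne0$, then $\Hom((R/I)[-j],Y)\cong\Hom_R(R/I,H^j_I(Y))\ne0$. So $j+\dim R/I>n$.
\end{proof}

These classes form a well-known $t$-structure, which is dual to the standard one when there is a dualizing complex; see \cite{K04,YZ,AJS}. We need an annihilation property of its truncations, so we include a construction. It applies Deligne's d\'ecalage \cite[1.3]{D71} to the filtration by dimension of supports. The use of the product of the ideals $\fa_i(M)$ goes back to Roberts \cite{R76} and Schenzel \cite{Sch82}.

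\begin{proposition}\label{trunc}
For each complex $X$ and each integer $n$ there is an exact triangle
$$T_nX\to X\to Y_nX\to T_nX[1]$$
with $T_nX\in\cP_{\le n}$ and $Y_nX\in\cP_{>n}$. It induces $\Hom(W,T_nX)\cong\Hom(W,X)$ for $W\in\cP_{\le n}$. In particular the triangle is unique up to isomorphism, and $T_n$ is an additive functor. Moreover:
\begin{enumerate}[\rm(i)]
\item The supports of $T_nX$ and $Y_nX$ lie in $\Supp X$. If $X$ is nonnegative, then so are $T_nX$ and $Y_nX$, and $H^0(T_nX)$ is the largest submodule of $H^0(X)$ of dimension at most $n$.
\item The ideal $\fa(M)$ annihilates the identity morphism of $T_{d-1}M$.
\item If $R$ has a dualizing complex and $X$ has finitely generated cohomology, then $T_nX\cong(\tau^{\ge-n}X^\dagger)^\dagger$ and $Y_nX\cong(\tau^{\le-n-1}X^\dagger)^\dagger$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(J,\partial)$ be a bounded below injective resolution of $X$. Let $G_s\subseteq J$ be the subcomplex of elements $e$ with $\dim Re\le s$. The structure theory of injective modules gives $G_s/G_{s-1}\cong\bigoplus_{\dim R/\fp=s}\Gamma_{\fp R_\fp}(J_\fp)$. Define subcomplexes $F_{i-1}\subseteq L_i\subseteq F_i$ of $J$ by
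$$F_i^j=\{e\in G^j_{i-j}\mid\partial e\in G^{j+1}_{i-j-1}\},\qquad L_i^j=G^j_{i-j-1}+\partial G^{j-1}_{i-j}.$$
The complex $L_i/F_{i-1}$ is exact. Indeed, let $e=g+\partial g'$ with $g\in G^j_{i-j-1}$ and $g'\in G^{j-1}_{i-j}\subseteq L_i^{j-1}$. If $\partial e\in F_{i-1}$, then $\partial g\in G_{i-j-2}$ and so $g\in F_{i-1}$. Thus $F_i/F_{i-1}$ is quasi-isomorphic to $C_i=F_i/L_i$, whose terms are
\begin{equation}\label{rows}
C_i^j=H^j(G_{i-j}/G_{i-j-1})=\bigoplus_{\dim R/\fp=i-j}H^j_{\fp R_\fp}(X_\fp).
\end{equation}
Each $C_i$ is a bounded complex, and $C_i=0$ for $i\gg0$ by Grothendieck's vanishing theorem. Also $F_i=0$ for $i\ll0$ and $\bigcup F_i=J$. Put $T_nX=F_n$ and $Y_nX=J/F_n$. These are finite iterated extensions of the complexes $C_i^j[-j]$, with $i\le n$ and $i>n$ respectively.

We have $T_nX\in\cP_{\le n}$ since $F_n^j\subseteq G^j_{n-j}$. The module $C_i^j$ has an injective resolution by direct sums of modules $E(R/\fp)$ with $\dim R/\fp=i-j$. Hence $\Hom(N[-l],C_i^j[-j])\ne0$ forces $l\ge j$ and $\dim N\ge i-j$, so $\dim N+l\ge i$. It follows that $Y_nX\in\cP_{>n}$. Since $Y_nX[-1]\in\cP_{>n}$ as well, we get $\Hom(W,T_nX)\cong\Hom(W,X)$ for $W\in\cP_{\le n}$.

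(i) The claims on supports and nonnegativity follow from \eqref{rows}. For nonnegative $X$ the sequence $0\to H^0(T_nX)\to H^0(X)\to H^0(Y_nX)$ is exact. Its last term has no nonzero submodule $N$ of dimension at most $n$, because $\Hom_R(N,H^0(Y_nX))=\Hom(N,Y_nX)=0$.

(ii) For $X=M$ we may take $J^j=0$ for $j<0$, so $F_{-1}=0$. Lemma \ref{locann} gives $\fa_i(M)C_i=0$. So for $a\in\fa_i(M)$ the morphism $a\id_{F_i}$ factors through $F_{i-1}\to F_i$ in the derived category. By induction $\fa_0(M)\cdots\fa_i(M)$ annihilates $\id_{F_i}$.

(iii) By \eqref{LD} and \eqref{rows}, $K^i(X)=0$ implies $C_i=0$. So a complex with finitely generated cohomology lies in $\cP_{\le n}$ if its modules $K^i$ vanish for $i>n$, and it lies in $\cP_{>n}$ if they vanish for $i\le n$. Now dualize the triangle $\tau^{\le-n-1}X^\dagger\to X^\dagger\to\tau^{\ge-n}X^\dagger$ and use uniqueness.
\end{proof}

\section{The optimal splitting of local cohomology}
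In this section we prove Theorem \ref{T1} with $\fa(M)$ replaced by a larger ideal $\fc(M)$. The advantage of $\fc(M)$ is that it passes to quotients by parameter elements.

\begin{definition}
We put $T(M)=T_{d-1}M$ and $Y(M)=Y_{d-1}M$, and
$$\fc(M)=\{x\in R\mid x\id_{T(M)}=0\},\qquad\fs(M)=\fc(M)+\fb(M)^2.$$
\end{definition}

Note that $H^0(T(M))=U_M(0)$ by Proposition \ref{trunc}(i). So $\fc(M)$ annihilates $U_M(0)$.

\begin{lemma}\label{cM}
\begin{enumerate}[\rm(i)]
\item An element $x$ lies in $\fc(M)$ if and only if $x\id_M$ factors through a complex in $\cP_{>d-1}$. In this case both $x\id_M$ and $\mu_x$ factor through $Y(M)$.
\item If $d\ge2$ and $z$ is a parameter element of $M$, then $\fc(M)\subseteq\fc(M/zM)$ and $\fs(M)\subseteq\fs(M/zM)$.
\item $\fa(M)+\Ann M\subseteq\fc(M)\subseteq\fs(M)\subseteq\fb(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Y=Y(M)$, and let $\iota:T(M)\to M$ be the canonical morphism.

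(i) By Proposition \ref{trunc}, $x\in\fc(M)$ if and only if $x\iota=0$. This holds if $x\id_M$ factors through a complex in $\cP_{>d-1}$. Conversely, it implies that $x\id_M$ factors through $M\to Y$. Since $\Hom(U_M(0),Y)=0$, the morphism $M\to Y$ factors through $\oM$. The resulting composite $\oM\to Y\to M$ is a homomorphism of modules, and its composite with $M\to\oM$ is $x\id_M$. So it equals $\mu_x$.

(ii) Let $x\in\fc(M)$, and let $\Kos(z;-)$ denote the tensor product with $R\xrightarrow{z}R$, placed in degrees $-1,0$. By (i) there are morphisms
$$\Kos(z;M)\to\Kos(z;Y)\to\Kos(z;M)\to M/zM$$
whose composite induces multiplication by $x$ on $H^0$. The complex $\Kos(z;Y)$ is an extension of $Y[1]$ by $Y$, so it lies in $\cP_{>d-2}$. The submodule $0:_{H^0(Y)}z$ of $H^0(Y)$ is supported in $\Supp M/zM$. It therefore has dimension at most $d-1$ and must vanish. So $\Kos(z;Y)$ is nonnegative, and the first morphism factors through $\tau^{\ge0}\Kos(z;M)=M/zM$. Thus $x\id_{M/zM}$ factors through $\Kos(z;Y)$, and $x\in\fc(M/zM)$ by (i). The inclusion $\fb(M)\subseteq\fb(M/zM)$ is immediate from the definition.

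(iii) The first inclusion follows from Proposition \ref{trunc}(ii) and from (i). By (ii), $\fc(M)$ annihilates all the unmixed components in \eqref{bU}. So $\fc(M)\subseteq\fb(M)$.
\end{proof}

It is shown in \cite[Proposition 3.1]{CQ} that $\fb(M)$ annihilates $H^i_I(M)$ for $i<d-\dim R/I$. We save one factor $\fb(M)$ in the splitting theorem by proving that the maps $\mu_a$ already vanish on local cohomology. As in that paper, we compute with filter regular sequences, following Nagel and Schenzel \cite{NS94}.

\begin{proposition}\label{ghost}
Let $I$ be a proper ideal and $a\in\fb(M)$. Then $H^i_I(\mu_a):H^i_I(\oM)\to H^i_I(M)$ is zero for all $i<d-\dim R/I$. In particular $aH^i_I(M)=0$ for these $i$.
\end{proposition}
\begin{proof}
Put $U=U_M(0)$ and assume $i\ge0$. Choose $y_1,\ldots,y_i\in I$ successively, so that $y_j$ avoids those associated primes of $M/(y_1,\ldots,y_{j-1})M$ and of $U/(y_1,\ldots,y_{j-1})U$ that do not contain $I$. Put $\fq_n=(y_1^n,\ldots,y_i^n)$ and $\fq=\fq_1$. For $N=M$ and $N=U$ we have $\dim N/\fq_nN\le\max\{\dim N-i,\dim R/I\}$. Since $\dim R/I<d-i$, the sequence $y_1,\ldots,y_i$ is part of a system of parameters of $M$, and $\dim U/\fq_nU<d-i$.

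This sequence is weakly regular on $M_\fp$ for $\fp\not\supseteq I$, so $H^q_\fq(M)$ is $I$-torsion for $q<i$. The spectral sequence $H^p_I(H^q_\fq(M))\Rightarrow H^{p+q}_I(M)$ then shows that the natural map $H^i_I(M)\to H^i_\fq(M)$ is injective. It is therefore enough to prove that $H^i_\fq(\mu_a)$ kills every $I$-torsion element $\eta$ of $H^i_\fq(\oM)=\varinjlim\oM/\fq_n\oM$.

For suitable $n$ and $l$, the element $\eta$ is represented at level $n$ by some $v\in M$ with $I^lv\subseteq\fq_nM+U$. The submodule of $M/\fq_nM$ generated by $v$ then has dimension at most
$$\max\{\dim R/I,\ \dim U/\fq_nU\}<d-i.$$
So it lies in $U_{M/\fq_nM}(0)$, and $av\in\fq_nM$ by \eqref{bU}. Hence $H^i_\fq(\mu_a)(\eta)=0$. The last assertion holds because $a\id_M$ factors through $\mu_a$.
\end{proof}

We come to the main result of this section. The idea of treating the extension class as a linear function of $x$ is due to Cuong and Quy \cite{CQ11}. Here the role of that class is played by a morphism in the derived category.

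\begin{theorem}\label{split}
Let $I$ be a proper ideal, $t=d-\dim R/I$, and $x\in\fb(M)$ a parameter element of $M$.
\begin{enumerate}[\rm(i)]
\item The sequence \eqref{ses} is exact for all $i<t-1$.
\item If $x\in\fs(M)$, then \eqref{ses} splits for all $i<t-1$.
\item If $x\in\fb(M)^2$ and the natural map $H^t_I(M)\to H^t_I(\oM)$ is bijective, as it is for $I=\fm$, then
$$0:_{H^{t-1}_I(M/xM)}\fb(M)\cong H^{t-1}_I(M)\oplus\big(0:_{H^t_I(M)}\fb(M)\big).$$
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Proposition \ref{ghost} and the long exact sequence. For the other parts fix $i\le t-1$ and put
$$V=\bigcap_{a\in\fb(M)}\ker H^{i+1}_I(\mu_a)\subseteq H^{i+1}_I(\oM).$$
Let $\delta:H^i_I(M/xM)\to H^{i+1}_I(\oM)$ be the connecting map. By Proposition \ref{ghost} we have an exact sequence
\begin{equation}\label{sesV}
0\to H^i_I(M)\to\delta^{-1}(V)\to V\to0,
\end{equation}
which is \eqref{ses} when $i<t-1$.

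Represent $\RG_I(\oM)$ by a complex, and let $P$ be the following subcomplex. It has the same terms in degrees at most $i$, it consists of the cocycles with class in $V$ in degree $i+1$, and it is zero in higher degrees. For $a\in\fb(M)$ let $\theta_a$ be the composite
$$P\to\RG_I(\oM)\xrightarrow{\mu_a}\RG_I(M)\to\tau^{\ge i}\RG_I(M).$$
The map $a\mapsto\theta_a$ is $R$-linear.

We claim that \eqref{sesV} splits if $\theta_x=0$. Let $Z'$ be the cone of the morphism $P\to\RG_I(M)$ induced by $\mu_x$, and let $Z''$ be the cone of $\theta_x$. Both $H^i(Z')$ and $H^i(Z'')$ are extensions of $V=H^{i+1}(P)$ by $H^i_I(M)$. Completing the evident commutative squares to morphisms of triangles, we get $\RG_I(M/xM)\leftarrow Z'\to Z''$. On $H^i$ these identify both extensions with \eqref{sesV}. If $\theta_x=0$, then $Z''\to P[1]$ has a section. This proves the claim.

Let $a,b\in\fb(M)$. We have $\Hom(P,\tau^{\ge i+1}\RG_I(M))=\Hom_R(V,H^{i+1}_I(M))$, and $H^{i+1}(\theta_a)=0$ by the definition of $V$. So $\theta_a$ factors through $H^i_I(M)[-i]$. Since $bH^i_I(M)=0$, we get $\theta_{ab}=b\theta_a=0$. Thus $\theta$ vanishes on $\fb(M)^2$.

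Now let $i<t-1$ and $a\in\fc(M)$. By Lemma \ref{cM}(i), $\theta_a$ factors through a morphism $P\to\RG_I(Y(M))$. The source has cohomology in degrees at most $t-1$. By Lemma \ref{vanish} the target has cohomology in degrees at least $t$. So $\theta_a=0$. Hence $\theta$ vanishes on $\fs(M)$, which proves (ii).

For (iii) take $i=t-1$. The hypothesis gives $V=0:_{H^t_I(\oM)}\fb(M)$, and \eqref{sesV} splits. So $\delta^{-1}(V)$ is annihilated by $\fb(M)$. It clearly contains every element of $H^{t-1}_I(M/xM)$ annihilated by $\fb(M)$, and (iii) follows.
\end{proof}

The next example shows that the exponent two cannot be lowered. It starts from an inclusion of modules that remains injective modulo every ideal but does not split.

\begin{example}\label{Exsharp}
Let $k$ be a field, $\fn=(u,v)\subset k[u,v]$ and $\Lambda=k[u,v]/\fn^2$. Consider the $\Lambda$-module $E=\fn/\fn^3\oplus\fn/\fn^3$ and its element $\varepsilon$ with components $u$ and $v$. For every ideal $\mathfrak h$ of $\Lambda$ and every $\lambda\in\Lambda$,
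\begin{equation}\label{pure}
\lambda\varepsilon\in\mathfrak hE\ \Longrightarrow\ \lambda\in\mathfrak h.
\end{equation}
This is clear for $\mathfrak h=0$, $\fn\Lambda$ and $\Lambda$. Any other ideal is generated by a linear form $h$. Then $\lambda$ is a linear form such that $h$ divides $\lambda u$ and $\lambda v$ in $k[u,v]$, so $h$ divides $\lambda$. On the other hand, $E$ has no direct summand isomorphic to $\Lambda$. Indeed, a homomorphism $\varphi:\fn/\fn^3\to\Lambda$ satisfies $v\varphi(u)=u\varphi(v)$, so its image lies in $\fn\Lambda$.

Let $d\ge2$ and $R=\Lambda[[x,z_2,\ldots,z_d]]$, a Cohen-Macaulay ring of dimension $d$. Put $N=R/(x^2,z_2,\ldots,z_d)$. Let $\rho$ denote the natural maps from $R$ and from $N$ onto $\Lambda$, and view $E$ as an $R$-module through $\rho$. Choose a surjection $\pi:F=R^4\to E$ and put
$$M=\{(n,f)\in N\oplus F\mid\rho(n)\varepsilon=\pi(f)\}.$$
Then $(N\oplus F)/M\cong E$ and $xN\oplus xF\subseteq M$. Moreover $\Supp M=\operatorname{Spec}R$, and $U_M(0)=H^0_\fm(M)=xN\cong\Lambda$.

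We check that $x\in\fb(M)$. Let $y_1,\ldots,y_i$ be part of a system of parameters, put $\fq=(y_1,\ldots,y_{i-1})$, and let $(n,f)\in\fq M:_My_i$. Since $F$ is Cohen-Macaulay, $f\in\fq F$. So $\rho(n)\varepsilon\in\fq E$, and \eqref{pure} gives $n\in\fq N+xN$. Hence $x(n,f)\in\fq(xN\oplus xF)\subseteq\fq M$, as required.

The kernel of $M/xM\to F/xF$ is $(xN\oplus xF)/xM$. Since $0:_{N\oplus F}x=xN\subseteq M$, multiplication by $x$ identifies $(N\oplus F)/M$ with this kernel. As $F/xF$ is Cohen-Macaulay of dimension $d-1>0$, we conclude that
$$U_{M/xM}(0)=H^0_\fm(M/xM)\cong E.$$
So $H^0_\fm(M)$ is not isomorphic to a direct summand of $H^0_\fm(M/xM)$. This completes the proof of Theorem \ref{T1}.
\end{example}

\begin{remark}
The example also shows that $\fa(M)$ cannot be replaced by $\bigcap_{i<d}\fa_i(M)$ in Theorem \ref{T1}. In general neither of $\fa(M)$ and $\fb(M)^2$ contains the other. For instance, a Buchsbaum module with exactly $r\ge1$ nonzero modules $H^i_\fm(M)$, $i<d$, has $\fa(M)=\fm^r$ and $\fb(M)=\fm$.
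\end{remark}

\section{A formula for the Cohen-Macaulay deviated sequence}
For $x\in\fc(M)$ the splitting takes place on the level of the complexes $T(M)$. It can therefore be iterated, and this is the source of Theorem \ref{T2}.

\begin{definition}\label{DefAB}
Let $\cC_n$ be the category of nonnegative complexes in $\cP_{\le n}$. We define additive functors $A,B:\cC_n\to\cC_{n-1}$ by
$$AX=T_{n-1}X,\qquad BX=(\tau^{\ge1}X)[1].$$
A word $w$ of length $|w|=r$ in the letters $A$ and $B$ gives a functor $\cC_n\to\cC_{n-r}$. We regard $T(M)$ as an object of $\cC_{d-1}$, and for $0\le i\le d-1$ we put
$$\Delta_i(M)=\bigoplus_{|w|=d-1-i}wT(M)\ \in\ \cC_i.$$
\end{definition}

\begin{proposition}\label{derived}
Let $d\ge2$ and let $x\in\fc(M)$ be a parameter element of $M$. Then
$$T(M/xM)\cong AT(M)\oplus BT(M).$$
\end{proposition}
\begin{proof}
The universal property in Proposition \ref{trunc} gives $AT(M)\cong T_{d-2}M$. The octahedral axiom, applied to $U_M(0)=H^0(T(M))\to T(M)\to M$, gives an exact triangle $\tau^{\ge1}T(M)\to\oM\to Y(M)$. Shifting it, we find $BT(M)\cong T_{d-2}(\oM[1])$.

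Let $W\in\cP_{\le d-2}$. Then $\Hom(W,Y(M))=\Hom(W,Y(M)[1])=0$. Since $\mu_x$ factors through $Y(M)$, the triangle $\oM\to M\to M/xM$ gives an exact sequence
$$0\to\Hom(W,M)\to\Hom(W,M/xM)\to\Hom(W,\oM[1])\to0.$$
Taking $W=BT(M)$, we can lift $BT(M)\to\oM[1]$ to $M/xM$. Together with $AT(M)\to M\to M/xM$ this gives a morphism $AT(M)\oplus BT(M)\to M/xM$. By the exact sequence it induces a bijection on $\Hom(W,-)$ for every $W\in\cP_{\le d-2}$. Its source lies in $\cP_{\le d-2}$, so it is isomorphic to $T_{d-2}(M/xM)$ by Yoneda's lemma.
\end{proof}

\begin{definition}
A part $x_{n+1},\ldots,x_d$ of a system of parameters of $M$ is an {\it $\fs$-sequence} if $x_j\in\fs(M/(x_{j+1},\ldots,x_d)M)$ for $n<j\le d$. We define {\it $\fc$-sequences} in the same way.
\end{definition}

By Lemma \ref{cM}(iii), the final segments of a $p$-standard system are $\fc$-sequences, and those of a system as in Theorem \ref{T2} are $\fs$-sequences. So Theorem \ref{T2} is contained in the following result.

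\begin{theorem}\label{formula}
Let $1\le n\le d$, let $x_{n+1},\ldots,x_d$ be an $\fs$-sequence of $M$, and put $N=M/(x_{n+1},\ldots,x_d)M$. Then:
\begin{enumerate}[\rm(i)]
\item $H^j_I(N)\cong H^j_I(\Delta_{n-1}(M))$ for every proper ideal $I$ and all $j<n-\dim R/I$.
\item $U_N(0)\cong H^0(\Delta_{n-1}(M))$.
\item If the sequence is a $\fc$-sequence, then $T(N)\cong\Delta_{n-1}(M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (iii) follows by iterating Proposition \ref{derived}. For $\fc$-sequences it implies (i) by Lemma \ref{vanish}, and (ii) by Proposition \ref{trunc}(i). We reduce the general case to this one by the exchange argument of \cite[Theorem 4.1]{CQ}.

For finitely generated modules $L,L'$ of the same dimension $s$, write $L\sim L'$ if $H^j_I(L)\cong H^j_I(L')$ for all proper ideals $I$ and all $j<s-\dim R/I$. Observe also that if $\fs(L)$ contains a parameter element of $L$, then $\dim R/\fs(L)<s$, because $\Ann L\subseteq\fs(L)$.

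{\it Step 1. If $y_{n+1},\ldots,y_d$ is another $\fs$-sequence, with quotient $N'$, then $N\sim N'$.} We use induction on the length $d-n$, for all modules at once. Length zero is trivial, and length one is Theorem \ref{split}(ii). For greater length put $L=M/(x_{n+2},\ldots,x_d)M$ and $L'=M/(y_{n+2},\ldots,y_d)M$. By the observation and prime avoidance, some $z\in\fs(L)\cap\fs(L')$ is a parameter element of both $L$ and $L'$. Theorem \ref{split}(ii) gives $N\sim L/zL$ and $N'\sim L'/zL'$. By Lemma \ref{cM}(ii), both $x_{n+2},\ldots,x_d$ and $y_{n+2},\ldots,y_d$ are $\fs$-sequences of $M/zM$. So $L/zL\sim L'/zL'$ by induction.

{\it Step 2. There is a $\fc$-sequence $y_{n+1},\ldots,y_d$ of $M$.} Suppose that $n<j\le d$ and that $y_{j+1},\ldots,y_d$ have been chosen. Put $L=M/(x_{j+1},\ldots,x_d)M$ and $L'=M/(y_{j+1},\ldots,y_d)M$. Step 1 gives $\fa(L')=\fa(L)$, and this ideal contains $\fb(L)^j\supseteq\fs(L)^j$. So $\dim R/\fa(L')<j$, and $\fa(L')\subseteq\fc(L')$ contains a parameter element $y_j$ of $L'$.

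Let $N'$ be the quotient of $M$ by the sequence of Step 2. Then $N\sim N'$, which proves (i). Take $I=\fm\cap\Ann U_N(0)\cap\Ann U_{N'}(0)$. Since $\dim R/I<n$, we have
$$U_N(0)=H^0_I(N)\cong H^0_I(N')=U_{N'}(0).$$
This proves (ii).
\end{proof}

\begin{corollary}\label{Ui}
Let $R$ be a quotient of a Cohen-Macaulay local ring. Then for $0\le i\le d-1$ and every $p$-standard system of parameters $x_1,\ldots,x_d$ of $M$,
$$U_i(M)\cong\bigoplus_{|w|=d-1-i}H^0(wT(M))\cong U_{M/(x_{i+2},\ldots,x_d)M}(0).$$
In particular $U_i$ is given by an additive functor on modules of dimension $d$.
\end{corollary}

\begin{remark}
For the module of Example \ref{Exsharp}, $U_{d-2}(M)$ has the direct summand $H^0(AT(M))\cong\Lambda$. So it is not isomorphic to $U_{M/xM}(0)\cong E$, although $x\in\fb(M)$. Thus the exponent two is optimal in Theorem \ref{T2} as well.
\end{remark}

\section{The unmixed degree and the homological degree}
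In this section $R$ is a quotient of a Gorenstein local ring, and all complexes have finitely generated cohomology. By Proposition \ref{trunc}(iii), the functors $A$ and $B$ preserve this condition. We fix an $\fm$-primary ideal $I$ and omit it from the notation. So $\deg N$ is the multiplicity of $N$ with respect to $I$. We put $\deg_nN=\deg N$ if $\dim N=n$, and $\deg_nN=0$ if $\dim N<n$. The two degrees are defined by
$$\udeg M=\deg M+\sum_{i=0}^{d-1}\deg_iU_i(M),\qquad
\hdeg M=\deg M+\sum_{i=0}^{d-1}\binom{d-1}{i}\hdeg K^i(M),$$
and both are equal to the length on modules of finite length.

\begin{definition}
For $n\ge0$ and $X\in\cC_n$ we put $X^*=X^\dagger[-n]$ and
$$u_n(X)=\deg_nH^0(X)+u_{n-1}(AX)+u_{n-1}(BX),\qquad h_n(X)=\sum_{j=0}^n\binom nj\hdeg H^j(X),$$
where $u_{-1}=0$.
\end{definition}

Duality exchanges the two functors. This lets us express both degrees through the same complex.

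\begin{lemma}\label{dual}
If $X\in\cC_n$, then $X^*\in\cC_n$, $(AX)^*\cong B(X^*)$, $(BX)^*\cong A(X^*)$ and $u_n(X)=u_n(X^*)$. For $Z=T(M)^*\in\cC_{d-1}$ we have $H^j(Z)=K^{d-1-j}(M)$ for $j\ge0$, and
\begin{equation}\label{both}
\udeg M=\deg M+u_{d-1}(Z),\qquad\hdeg M=\deg M+h_{d-1}(Z).
\end{equation}
\end{lemma}
\begin{proof}
The module $H^j(X^*)=K^{n-j}(X)$ vanishes for $j<0$ by Grothendieck's vanishing theorem. Also $K^i(X^*)=H^{n-i}(X)=0$ for $i>n$. So $X^*\in\cC_n$ by Proposition \ref{trunc}(iii). The same proposition gives
$$(AX)^*=(\tau^{\ge1-n}X^\dagger)[1-n]=B(X^*).$$
Since $X^{**}\cong X$, we also get $(BX)^*\cong A(X^*)$.

If $\dim R/\fp=n$, then $X_\fp\cong H^0(X)_\fp$ is a module of finite length. By \eqref{LD} it has the same length as $K^n(X)_\fp=H^0(X^*)_\fp$. So $\deg_nH^0(X)=\deg_nH^0(X^*)$ by the associativity formula, and $u_n(X)=u_n(X^*)$ by induction on $n$.

Corollary \ref{Ui} gives $\udeg M=\deg M+u_{d-1}(T(M))$, and hence the first formula in \eqref{both}. The description of $H^j(Z)$ comes from Proposition \ref{trunc}(iii), and it gives the second formula.
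\end{proof}

We recall that if $\dim N\le s$ and $s\in\{1,2\}$, then $K^s(N)$ is zero or Cohen-Macaulay of dimension $s$, since canonical modules satisfy $(S_2)$ \cite[Lemma 1.9]{Sch98}. If $\dim N\le1$, then $\hdeg N=\deg_1N+\ell(H^0_\fm(N))$. If $\dim N\le2$ and $N_1$ is the largest submodule of $N$ of dimension at most one, then
\begin{equation}\label{dim2}
\hdeg N=\deg_2N+\hdeg N_1+\ell(H^1_\fm(N/N_1))
\end{equation}
(compare \cite[Section 5]{CQ}). Indeed, in the exact sequence $0\to K^1(N/N_1)\to K^1(N)\to K^1(N_1)\to0$ the first module has finite length and the last has no $\fm$-torsion. So $\hdeg K^1(N)=\deg_1N_1+\ell(H^1_\fm(N/N_1))$, while $\ell(K^0(N))=\ell(H^0_\fm(N_1))$.

\begin{proposition}\label{ineq}
If $X\in\cC_n$ and $\dim\Supp X\le2$, then $u_n(X)\le h_n(X)$.
\end{proposition}
\begin{proof}
For $n=0$ both sides equal $\ell(H^0(X))$. Let $n\ge1$. The supports of $AX$ and $BX$ lie in $\Supp X$, and $h_{n-1}(BX)=\sum_{j\ge1}\binom{n-1}{j-1}\hdeg H^j(X)$. By induction and Pascal's rule it is enough to prove
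\begin{equation}\label{goal}
\deg_nH^0(X)+h_{n-1}(AX)\le\sum_{j=0}^{n-1}\binom{n-1}{j}\hdeg H^j(X).
\end{equation}
Put $\omega=K^n(X)$, $N=H^{n-2}(X)$ and $N'=H^{n-1}(X)$. Then $\dim\omega\le2$, $\dim N\le2$ and $\dim N'\le1$. By Proposition \ref{trunc}(iii) the cone of $AX\to X$ is $\omega^\dagger[-n]$. Its $j$th cohomology is $K^{n-j}(\omega)$, which vanishes for $j<n-2$. So $H^j(AX)\cong H^j(X)$ for $j<n-2$, and there is an exact sequence
$$0\to H^{n-2}(AX)\to N\to K^2(\omega)\to H^{n-1}(AX)\to N'.$$
As $AX\in\cC_{n-1}$, the module $H^{n-2}(AX)$ has dimension at most one, and $H^{n-1}(AX)$ has finite length. Since $K^2(\omega)$ is zero or Cohen-Macaulay of dimension two, $H^{n-2}(AX)=N_1$. For the same reason the cokernel of $N/N_1\hookrightarrow K^2(\omega)$, which has finite length, is isomorphic to $H^1_\fm(N/N_1)$. Therefore
$$\ell(H^{n-1}(AX))\le\ell(H^1_\fm(N/N_1))+\ell(H^0_\fm(N')).$$
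Using \eqref{dim2}, and the fact that $N=0$ if $n=1$, we obtain
$$(n-1)\hdeg N_1+\ell(H^{n-1}(AX))+\deg_2N+\deg_1N'\le(n-1)\hdeg N+\hdeg N'.$$
Finally, $\deg_nH^0(X)$ equals $\deg_1N'$ if $n=1$, equals $\deg_2N$ if $n=2$, and is zero if $n\ge3$. This proves \eqref{goal}.
\end{proof}

\begin{theorem}\label{positive}
If $\dim R/\fa(M)\le2$, then $\udeg M\le\hdeg M$. The hypothesis holds if $d\le3$, and if $M$ is equidimensional and satisfies $(S_{d-3})$.
\end{theorem}
\begin{proof}
The support of $T(M)^*$ is $\bigcup_{i<d}\Supp K^i(M)=V(\fa(M))$. So the inequality follows from \eqref{both} and Proposition \ref{ineq}. If $\fp\in V(\fa(M))$, then \eqref{LD} gives $\depth M_\fp+\dim R/\fp\le d-1$. For $d\le3$ this gives $\dim R/\fp\le2$. If $M$ is equidimensional, it gives $\depth M_\fp<\dim M_\fp$. Then $(S_{d-3})$ forces $\depth M_\fp\ge d-3$, and again $\dim R/\fp\le2$.
\end{proof}

\noindent{\bf Supports of dimension three.} Fix $d\ge4$ and a field $k$, and put
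$$Q=k[[a,b,c,z_1,\ldots,z_{d-3}]],\qquad S=Q/(z_1,\ldots,z_{d-3}),\qquad L=S/(a,b)=k[[c]].$$
Degrees of $Q$-modules are taken with respect to the maximal ideal $\fn$ of $Q$. For $m\ge1$ we consider the complexes
$$X_m=\big(S\xrightarrow{\ c^m\ }L\big),\qquad X'_m=\big(S\xrightarrow{\ \alpha\ }S^4\xrightarrow{\ \beta\ }S\big),$$
placed in degrees $0,1$ and $-1,0,1$ respectively. Here $\alpha=(a,b,0,0)^{\mathsf T}$ and $\beta=(-c^mb,\ c^ma,\ a,\ b)$.

We have $H^0(X_m)=(a,b)S$ and $H^1(X_m)=L/c^mL$. We have $H^{-1}(X'_m)=0$ and $H^1(X'_m)=L$. The $S$-module $H^0(X'_m)$ has rank two, and it is torsion-free because it lies in $\coker\alpha\cong(a,b)S\oplus S^2$. So both complexes lie in $\cC_3$, and their shifts by $[4-d]$ lie in $\cC_{d-1}$.

\begin{lemma}\label{compute}
Let $M$ be a finitely generated $Q$-module of dimension $d$.
\begin{enumerate}[\rm(i)]
\item If $T(M)\cong X_m[4-d]$, then $\udeg M=\deg M+d+m-2$ and $\hdeg M=\deg M+d$.
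\item If $T(M)\cong X'_m[4-d]$, then $\udeg M=\deg M+d$ and $\hdeg M=\deg M+d+m+1$.
\end{enumerate}
In both cases $\max_{i<d}\dim K^i(M)=3$.
\end{lemma}
\begin{proof}
Let $X$ be $X_m$ or $X'_m$. The complex $Z=T(M)^*$ equals $X^\dagger[-3]$, which is the dual of $X$ in $\cC_3$. We compute its cohomology, using $S^\dagger\cong S[3]$ and $L^\dagger\cong L[1]$.

For $X=X_m$, the triangle $L[-1]\to X\to S$ dualizes to a triangle $S\to Z\to L[-1]$. So $H^0(Z)=S$, which has homological degree $1$, and $H^1(Z)=L$.

For $X=X'_m$ we have $Z\cong\Hom_S(X,S)$. So $H^1(Z)=\coker\alpha^{\mathsf T}=L$. The kernel of $\alpha^{\mathsf T}$ is free with basis $(-b,a,0,0)$, $(0,0,1,0)$, $(0,0,0,1)$. Hence $H^0(Z)\cong S^3/S(c^m,a,b)$. This $S$-module has rank two and projective dimension one, and $K^2(H^0(Z))=\Ext^1_S(H^0(Z),S)=S/(c^m,a,b)$. So $\hdeg H^0(Z)=m+2$.

In both cases $Z$ has no other cohomology. Thus $h_{d-1}(Z)=\hdeg H^0(Z)+d-1$. By Lemma \ref{dual} this gives the values of $\hdeg M$ and the last assertion.

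If $N$ is a Cohen-Macaulay module of dimension $s\le n$, viewed in $\cC_n$, then $BN=0$. Also $AN=N$ for $s<n$, and $AN=0$ for $s=n$. So $u_n(N)=\deg N$. Since $BZ=L$, Lemma \ref{dual} gives $u_2(AX)=u_2(BZ)=1$, and
$$u_3(Z)=u_3(X)=\deg_3H^0(X)+1+u_2(H^1(X)).$$
This is $m+2$ for $X_m$ and $4$ for $X'_m$. When $Z$ is viewed in $\cC_n$ with $n\ge4$, we have $AZ=Z$ and $\deg_nH^0(Z)=0$, so $u_n(Z)=u_{n-1}(Z)+1$. Hence $u_{d-1}(Z)=u_3(Z)+d-4$, and \eqref{both} gives $\udeg M$.
\end{proof}

\begin{example}\label{Exsmall}
Let $d=4$ and
$$M=\{(f,g)\in Q\oplus S\mid f=c^mg\text{ in }L\}.$$
Then $M$ is quasi-isomorphic to the complex $Q\oplus S\to L$, so there is an exact triangle $X_m\to M\to Q$. Since $Q\in\cP_{>3}$, we have $T(M)\cong X_m$. As $\deg M=1$, we get
$$\hdeg M=5,\qquad\udeg M=m+3.$$
So \cite[Question 1]{CQ} has a negative answer, as soon as $m\ge3$.
\end{example}

It remains to realize both families of complexes by rings.

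\begin{theorem}\label{negative}
For each $d\ge4$ there are rings $R_m$ and $R'_m$ with the properties stated in Theorem \ref{T3}{\rm(ii)}.
\end{theorem}
\begin{proof}
Let $X$ be $X_m$ or $X'_m$, and put $r=d-4$.

{\it Step 1: a module.} The terms of $X$ do not depend on $m$. Taking iterated mapping cones of their finite free resolutions, we represent $X[-r]$ by a bounded complex $G$ of finitely generated free $Q$-modules whose ranks do not depend on $m$. Let $N=\coker(G^{-1}\to G^0)$. Since $G$ is nonnegative, it is quasi-isomorphic to $N\to G^1\to G^2\to\cdots$. This gives an exact triangle
$$X[-r]\to N\to G^{\ge1}[1],$$
where $G^{\ge1}$ is the subcomplex of terms of positive degree. The third complex consists of free modules in nonnegative degrees, so it lies in $\cP_{>d-1}$. Hence $T(Q\oplus N)\cong X[-r]$. As $G$ has torsion cohomology, $N$ has rank $s=\sum_{j\ge1}(-1)^{j-1}\rank G^j$, which does not depend on $m$.

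If $d\ge5$, then $0\to N\to G^1\to\cdots\to G^r$ is exact. So $N$ is torsion-free and satisfies $(S_r)$. In this case put $\Sigma=Q\setminus\{0\}$ and $s'=0$. If $d=4$, then the torsion submodule of $N$ is $H^0(X)$, a torsion-free module over $S=Q/(z_1)$. In this case put $\Sigma=Q\setminus(z_1)$ and $s'=\rank_SH^0(X)$.

Let $V=Q^s\oplus S^{s'}$. In both cases the elements of $\Sigma$ are regular on $N$ and on $V$. Also $\Sigma^{-1}N\cong\Sigma^{-1}V$, because $\Sigma^{-1}Q$ is a field or a discrete valuation ring. Clearing denominators, we may assume that $gV\subseteq N\subseteq V$ for some $g\in\Sigma\cap\fn$.

{\it Step 2: a ring.} The ring $\widetilde R=Q[a^{1/(s+1)}]\times S^{s'}$ is reduced and finite over $Q$, and it is a domain if $d\ge5$. Identify $V$ with its submodule $\bigoplus_{j=1}^sQa^{j/(s+1)}\oplus S^{s'}$, so that $\widetilde R=Q\cdot1\oplus V$. Put $R=Q\cdot1\oplus gN$. This is a subring, since $(gN)(gN)\subseteq g^2\widetilde R\subseteq R$.

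The ideal $\fm=R\cap\fn\widetilde R=\fn\oplus gN$ has quotient $k$. It is integral over $\fn R$, because $\widetilde R$ is finite over $R$. So $(R,\fm)$ is a reduced complete local ring of dimension $d$, and $\fn R$ is a reduction of $\fm$. As a $Q$-module, $R\cong Q\oplus N$. If $d\ge5$, then $R$ is a domain. It also satisfies $(S_r)$, since for a prime $P$ of $R$ lying over $\fp$ we have
$$\depth R_P\ge\depth_{Q_\fp}R_\fp\ge\min\{r,\dim Q_\fp\}\ge\min\{r,\dim R_P\}.$$

{\it Step 3: the degrees.} A finitely generated $R$-module has the same dimension, multiplicity, unmixed component and modules $K^i$ over $(R,\fm)$ as over $(Q,\fn)$. So $\hdeg R$ and $\dim R/\fa(R)$ may be computed over $Q$. A $p$-standard system of parameters of the $Q$-module $R$ is also $p$-standard over $R$. By Corollary \ref{Ui}, $\udeg R$ may therefore be computed over $Q$ as well. We have $\deg R=s+1$, which does not depend on $m$. Lemma \ref{compute} now gives the stated values, with $R_m=R$ for $X=X_m$ and $R'_m=R$ for $X=X'_m$.
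\end{proof}

\end{document}
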